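\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{slashed}

\newcommand{\cA}{{\cal A}}
\newcommand{\cG}{{\cal G}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Complete First-Order Soft-Gluon Corrections\\
to Meson Emission in Hadronic $B$ Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the first power correction to the emission of a light meson in
$B$ decays, for any number of exchanged soft gluons and at leading order
in the short-distance coupling. Existing calculations keep one gluon. We
find that an operator with two field strengths enters at the same power,
and that no operator with more does. The resulting rule for the
coefficients $a_i$ contains four transition matrix elements and two
convergent moments of the distribution amplitude of the emitted meson. The
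new operator corrects the color-singlet amplitude, so that no small Wilson
coefficient suppresses it in $\bar B\to DK$. In the singlet penguin
amplitude for $\omega$ and $\phi$ emission its weight is about six times
that of the one-gluon term. For Coulombic bound states we calculate its
matrix elements to leading-logarithmic accuracy and find them nonzero.
Their values for physical mesons remain to be determined.
\end{abstract}

\maketitle

Two-body hadronic $B$ decays test the flavor sector only as far as the
strong interaction among the decay products is understood. If a light
meson of energy $E$ is emitted from the weak vertex, soft gluons decouple
from it for $E\gg\Lambda$, where $\Lambda$ is a hadronic
scale~\cite{Bjorken}. This is the basis of QCD factorization
(QCDF)~\cite{BBNS1,BBNS2,BPS}. Its vertex kernels are now known to two
loops~\cite{NNLO}, and its accuracy is limited by terms of order
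$\Lambda/E$. Such terms have been invoked for the color-suppressed
amplitude and for modes with an $\omega$ or $\eta'$~\cite{Yang}. Their
size also decides how to interpret the deficit of 15--20\% in the measured
$\bar B^0\to D^{(*)+}K^-$ and $\bar B_s\to D_s^{(*)+}\pi^-$
amplitudes~\cite{Bordone,Araz}.

Calculations of the soft correction have so far kept a single gluon. Blok
and Shifman described it by a local operator~\cite{BS}, and Beneke {\it et
al.} obtained the corresponding light-ray operator~\cite{BBNS2}. Its
effect has been estimated with light-cone sum rules for
$B\to\pi\pi$~\cite{Khod} and $\bar B\to DK$~\cite{Bordone,PR}, and the
three-particle input of such sum rules has recently been
extended~\cite{Bartocci}. Yang~\cite{Yang} took the gluon to be a parton
of the recoiling meson and replaced its momentum fraction by an average.
This gave a rule for all the effective coefficients $a_i$ in terms of one
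number, $f_3\approx0.12$. Since one gluon couples only to a color-octet
pair, it has been concluded that the first power correction to
color-allowed decays carries a small Wilson coefficient~\cite{Bordone}.
Nothing, however, suppresses the coupling of a second soft gluon. The
renormalon analysis~\cite{BNP} follows one gluon chain and does not test
this possibility. In soft-collinear effective theory (SCET) the relevant
time-ordered products have been noted~\cite{Mantry} (see~\cite{Chay} for
semi-inclusive decays), but to our knowledge they have not been evaluated
for the exclusive amplitude.

In this letter we sum the exchange of any number of soft gluons. Consider
$\bar B\to M_1M_2$, where $M_1$ is light or charmed and takes up the
spectator. The emitted meson $M_2$ is a light pseudoscalar or
longitudinally polarized vector meson, with twist-2 light-cone
distribution amplitude (LCDA) $\phi(u)$. Let $\mu_h=\sqrt{E\Lambda}$. Up
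to terms of order $\alpha_s(\mu_h)\Lambda/E$ and $\Lambda^2/E^2$, modulo
logarithms, the QCDF coefficients of the emission amplitudes become
\begin{eqnarray}
a_i^{\rm SL}&=&a_i+\Big(c_i+\frac{c_j}{N_c}\Big)I_+h_1\nonumber\\
&&+\,c_j\big[I_+(\eta_if_3+h_8)+I_-g_3\big],\label{eq:rule}
\end{eqnarray}
except for $a_6$ and $a_8$, which are unchanged. Here $c_i$ are the Wilson
coefficients, $j=i+1$ for odd $i$ and $j=i-1$ for even $i$. The sign
$\eta_i$ is $-1$ for $i=5,7$ and $+1$ otherwise. The emitted meson enters
only through
\begin{equation}
I_\pm=\frac16\int_0^1du\,\phi(u)\Big(\frac1{\bar u}\pm\frac1u\Big),
\label{eq:I}
\end{equation}
where $u$ is the momentum fraction of its quark and $\bar u=1-u$. The
numbers $f_3,g_3,h_1,h_8$ are the $\bar B\to M_1$ matrix elements given in
Eq.~(\ref{eq:par}) below, and they are the same for every $M_2$.

The rule of Ref.~\cite{Yang} is the case $I_+=1$, $I_-=0$, $h_1=h_8=0$.
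The terms $h_1$ and $h_8$ are new. They contain two field strengths, yet
they are of the same order $\Lambda/E$ as the soft part of $f_3$, and we
show that they complete this order. The first rescales every tree-level
coefficient, including $a_1$. The second has the same sign for $V-A$ and
$V+A$ currents, and so avoids the cancellation that suppresses $f_3$ in
$a_3+a_5$.

We now derive Eq.~(\ref{eq:rule}). The coupling is absorbed in the gluon
field, $iD_\mu=i\partial_\mu+A_\mu$. We use $G_{\mu\nu}=i[D_\mu,D_\nu]$,
$\widetilde G^{\mu\nu}=\frac12\epsilon^{\mu\nu\alpha\beta}G_{\alpha\beta}$
and $\Tr[\gamma^\mu\gamma^\nu\gamma^\alpha\gamma^\beta\gamma_5]
=-4i\epsilon^{\mu\nu\alpha\beta}$. The momentum of $M_2$ is $p$, with
$p^2=0$, and its quarks $q_1,\bar q_2$ are massless. After a Fierz
transformation where necessary, $c_i$ and $c_j$ multiply, respectively,
\begin{eqnarray}
O_s&=&[\bar q'_\alpha\gamma_\mu(1-\gamma_5)b_\alpha]\,
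[\bar q_{1\beta}\Gamma^\mu q_{2\beta}],\nonumber\\
O_x&=&[\bar q'_\beta\gamma_\mu(1-\gamma_5)b_\alpha]\,
[\bar q_{1\alpha}\Gamma^\mu q_{2\beta}],
\end{eqnarray}
with $\Gamma^\mu=\gamma^\mu(1-\eta\gamma_5)$ and $\eta=\eta_i$. The gluons
that join the $q_1\bar q_2$ pair to the rest of the process are treated as
a background field, which vanishes far from the decay. Its dynamics stays
inside the $\bar B\to M_1$ matrix element and is not expanded in the
coupling.

Let $U(x)$ be the Wilson line along the ray $x+sp$, $s\geq0$, defined by
$p\cdot D\,U=0$ and $U\to1$ at the far end. Put
$\cG_{\mu\nu}=U^\dagger G_{\mu\nu}U$ and $\cA_\mu=U^\dagger(iD_\mu U)$.
Then $p\cdot\cA=0$ and $\cG_{\mu\nu}p^\nu=-p\cdot\partial\cA_\mu$, so that
\begin{equation}
\cA_\mu(x)=\int_0^\infty ds\,\cG_{\mu\nu}(x+sp)\,p^\nu.\label{eq:A}
\end{equation}
The tree graphs with any number of background gluons on the antiquark line
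sum to a solution of the Dirac equation. We write it as
$Ue^{i\bar up\cdot x}\chi(x)v$, where $\slashed pv=0$ and $\chi\to1$ at
the far end of the ray. With $\Pi=i\partial+\cA$ and
$\sigma\cG=\sigma^{\mu\nu}\cG_{\mu\nu}$, the squared Dirac equation reads
\begin{equation}
2i\bar u\,p\cdot\partial\chi=\big(\Pi^2+\tfrac12\sigma\cG\big)\chi.
\end{equation}
It is solved by $\chi=\sum_n\chi_n$, with $\chi_0=1$ and
\begin{equation}
\chi_{n+1}(x)=\frac{i}{2\bar u}\int_0^\infty\!ds\,
\big[\big(\Pi^2+\tfrac12\sigma\cG\big)\chi_n\big](x+sp).\label{eq:iter}
\end{equation}
For soft fields $\Pi\sim\Lambda$ and $\cG\sim\Lambda^2$, and the integral
extends over $s\sim1/(E\Lambda)$. Hence $\chi_n\sim(\Lambda/\bar uE)^n$,
however many gluons are contained in $U$ and $\cA$. The wave of the
outgoing quark, $\bar w(1+\zeta_1+\cdots)U^\dagger e^{iup\cdot x}$ with
$\bar w\slashed p=0$, follows from $\bar u\to-u$ and Dirac conjugation. At
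the weak vertex $x=0$ the first-order terms are therefore
\begin{eqnarray}
\chi_1&=&\frac{i}{2\bar u}\int_0^\infty\!ds\,
\big[\cA^2+i\partial\cdot\cA+\tfrac12\sigma\cG\big](sp),\nonumber\\
\zeta_1&=&\frac{i}{2u}\int_0^\infty\!ds\,
\big[\cA^2-i\partial\cdot\cA+\tfrac12\sigma\cG\big](sp).\label{eq:waves}
\end{eqnarray}
For a single quark this expansion is well known. It underlies the
subleading SCET Lagrangian~\cite{BF}, the subleading shape
functions~\cite{shape} and the next-to-eikonal propagator~\cite{NEik}, and
$\cA^2$ is the non-Abelian form of the ponderomotive term in the Volkov
solution~\cite{Volkov}. What matters here is that the $\cA^2$ terms of the
quark and the antiquark add, even in a colorless pair.

The twist-2 projection on $M_2$ replaces $v\bar w$ by $\phi(u)\slashed p$
and contracts the colors at the far end of the ray. For a pseudoscalar
there is also a $\gamma_5$, which gives an overall sign next to
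$\Gamma^\mu$. The traces are $\frac14\Tr[\slashed p\Gamma^\mu]=p^\mu$ and
\begin{eqnarray}
\tfrac18\Tr[\slashed p\,\Gamma^\mu\,\sigma\cG]
&=&(\eta\widetilde\cG^{\mu\nu}+i\cG^{\mu\nu})p_\nu,\nonumber\\
\tfrac18\Tr[\slashed p\,\sigma\cG\,\Gamma^\mu]
&=&(\eta\widetilde\cG^{\mu\nu}-i\cG^{\mu\nu})p_\nu.
\end{eqnarray}
Using Eq.~(\ref{eq:A}), we find that the factor $p^\mu$ of naive
factorization is replaced by the color matrix $UJ^\mu U^\dagger$, where
\begin{equation}
J^\mu=p^\mu+\frac{\eta X^\mu+p^\mu Z}{u\bar u}
+\Big(\frac1{\bar u}-\frac1u\Big)Y^\mu\label{eq:J}
\end{equation}
and
\begin{eqnarray}
X^\mu&=&\frac i2\int_0^\infty ds\,\widetilde\cG^{\mu\nu}(sp)\,p_\nu,
\nonumber\\
Y^\mu&=&-\frac12\Big[\cA^\mu(0)
+p^\mu\int_0^\infty ds\,\partial\cdot\cA(sp)\Big],\nonumber\\
Z&=&\frac i2\int_0^\infty ds\,\cA^\nu(sp)\cA_\nu(sp).\label{eq:XYZ}
\end{eqnarray}
In terms of field strengths,
\begin{eqnarray}
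Z&=&\frac i2\int_0^\infty\!ds_1\int_0^\infty\!ds_2\,\min(s_1,s_2)
\nonumber\\
&&\times\,p^\alpha p_\beta\,\cG_{\nu\alpha}(s_1p)\,\cG^{\nu\beta}(s_2p).
\label{eq:ZG}
\end{eqnarray}
The matrices $X^\mu$ and $Y^\mu$ are traceless, but $Z$ has a singlet part
$Z_1={\rm tr}\,Z/N_c$ as well as an octet part $Z_8=Z-Z_1$. Its vacuum
expectation value vanishes, because the integrand of Eq.~(\ref{eq:ZG})
would have to be proportional to $p^2$.

For a color matrix $V^\mu$ we define
\begin{equation}
\av V=\frac{\langle M_1|\bar q'U\gamma_\mu(1-\gamma_5)V^\mu U^\dagger b
|\bar B\rangle}{\langle M_1|\bar q'\slashed p(1-\gamma_5)b|\bar B\rangle},
\label{eq:av}
\end{equation}
and we set
\begin{eqnarray}
&&f_3=\frac6{N_c}\av X,\qquad g_3=\frac6{N_c}\av Y,\nonumber\\
&&h_1=6\av{pZ_1},\qquad h_8=\frac6{N_c}\av{pZ_8}.\label{eq:par}
\end{eqnarray}
These are gauge-invariant quantities, normalized at $\mu_h$. The operator
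$O_s$ selects ${\rm tr}\,J^\mu/N_c$, while $O_x$ inserts $J^\mu/N_c$ in
the $b\to q'$ current. After integration with $\phi(u)$, and in units of
the naively factorized matrix element of $O_s$,
\begin{eqnarray}
\langle O_s\rangle&=&1+I_+h_1,\nonumber\\
\langle O_x\rangle&=&\frac{1+I_+h_1}{N_c}+I_+(\eta f_3+h_8)+I_-g_3.
\end{eqnarray}
The combination $c_i\langle O_s\rangle+c_j\langle O_x\rangle$ gives the
shift in Eq.~(\ref{eq:rule}).

It remains to show that the twist-2 projection loses nothing at this
order. The factors $U$ can be removed from all partons of $M_2$ at
once~\cite{BPS}, after which no coupling to the background survives for
$E\to\infty$. Each term of the light-cone Hamiltonian that acts on the
pair is $1/E$ times two factors of mass dimension one~\cite{BF}. A factor
belongs either to the background ($\cA$ or a soft derivative) or to $M_2$
(a transverse derivative or a transverse collinear gluon field). The pair
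stays in the background for a time $1/\Lambda$, so each insertion costs
$\Lambda/E$, and only one is allowed. Alternatively one may use a $1/E$
correction to the weak vertex, which has a single such factor. This
includes the emission of a collinear gluon by $b$ or $q'$.

There are now three cases. If no factor belongs to $M_2$, the meson is
produced by the twist-2 operator, and the term is contained in
Eq.~(\ref{eq:J}). If one factor does, $M_2$ must be produced by a
chiral-even quark bilinear with a single transverse index. Such an
operator has helicity $\pm1$, and its matrix element vanishes. If both
factors do, the term does not involve the background and is part of the
Hamiltonian that binds $M_2$. The transverse momentum and the higher Fock
states of $M_2$ thus first enter at order $1/E^2$. So do the soft
corrections to the $a_6$ and $a_8$ terms, since the scalar operators need
a twist-3 LCDA and start at order $1/E$.

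Two further configurations have to be considered. The
iteration~(\ref{eq:iter}) fails for $u$ or $\bar u\lesssim\Lambda/E$.
Since $\phi$ vanishes linearly at the end points, these regions have
weight $\Lambda^2/E^2$, and the integrals~(\ref{eq:I}) converge. The pair
can also exchange quarks with the background. This requires a gluon of
virtuality $\mu_h^2$~\cite{MPS} and, like the loop corrections, carries a
factor $\alpha_s(\mu_h)$. Equation~(\ref{eq:rule}) therefore holds to the
stated accuracy. We do not claim that this power factorizes at higher
orders in $\alpha_s(\mu_h)$.

The terms linear in the field reproduce known results, with $X^\mu$ the
one-gluon operator of Ref.~\cite{BBNS2}. For one outgoing gluon,
$\cA_\mu=e_\mu e^{ik\cdot x}$, Eq.~(\ref{eq:waves}) gives the Feynman
rules
\begin{equation}
\chi_1=\frac{\slashed k\slashed e}{2\bar u\,\omega},\qquad
\zeta_1=-\frac{\slashed e\slashed k}{2u\,\omega},
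\end{equation}
where $\omega=p\cdot k+i0$. Let $k$ and the momentum of $q'$ be parallel
to the momentum $p_1$ of a light $M_1$, and let $e$ be transverse. Between
$\bar q'$ and $(1-\gamma_5)b$, both $\slashed X$ and $\slashed Y$ then
reduce to $-\slashed e/2$. The correction to $\slashed J$ is
$-\slashed e/\bar u$ for $\eta=1$ and $+\slashed e/u$ for $\eta=-1$. These
are the tree-level kernels of spectator scattering~\cite{BBNS1,BPRS}. If
such energetic gluons are kept in $f_3$ and $g_3$, the tree-level
spectator term must accordingly be left out of $a_i$. We also note that
the coefficient of $Y^\mu$ has the $u$ dependence of the leading
renormalon~\cite{BNP}.

For a gluon with a fixed momentum $k=\alpha_gp_1$ in $B\to\pi$,
Eq.~(\ref{eq:par}) becomes
\begin{equation}
f_3=-\frac{2\,p^\alpha\langle\pi|\bar d\gamma^\mu\gamma_5
\widetilde G_{\alpha\mu}b|\bar B\rangle}{\alpha_g\,m_B^4F_1^{B\pi}(0)},
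\end{equation}
where $F_1^{B\pi}$ is the vector form factor. This is the structure found
in Ref.~\cite{Yang}. The operator $X^\mu$ replaces the inverse of the
average fraction used there by the exact inverse moment. The coefficient
in Ref.~\cite{Yang} is twice ours. We obtain that larger value if the
momentum derivative in its Eq.~(7) is not applied to the propagator
denominators.

The quadratic term can be checked in the same way. Two gluons parallel to
$p_1$, with transverse polarizations $e_{1,2}$ and
$\omega_n=p\cdot k_n+i0$, give on the quark line
\begin{eqnarray}
&&\frac{\bar w\,\slashed e_1(u\slashed p+\slashed k_1)\slashed e_2
(u\slashed p+\slashed k_1+\slashed k_2)}
{2u\omega_1\cdot2u(\omega_1+\omega_2)}\nonumber\\
&&\qquad=-\frac{\bar w\,\slashed e_1\slashed e_2}{2u(\omega_1+\omega_2)}.
\end{eqnarray}
This agrees with $\zeta_1$, whose integrand has the quadratic part
$\slashed\cA\slashed\cA$. One of the two propagators has canceled, which
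is why the second gluon costs no additional power of $1/E$. For general
momenta, $X^\mu$ is of the form $Gp/\omega$, whereas $Z$ is of the form
$(Gp)^2/[\omega_1\omega_2(\omega_1+\omega_2)]$. If the gluons are
energetic partons of $M_1$, then $\omega\sim m_b^2$ and $p^\mu Z$ is
subleading. If they are soft, as they are for a charmed $M_1$, then
$\omega\sim E\Lambda$, and $X^\mu$ and $p^\mu Z$ are both of order
$\Lambda$.

Power counting leaves open the possibility that the matrix elements of $Z$
vanish. We next calculate them in a limit of QCD in which the bound states
are known. Take $q'=c$ and a spectator of mass $m$, with
\begin{equation}
m_{b,c}\gg m\gg E\gg1/a\gg\Lambda_{\rm QCD},\label{eq:limit}
\end{equation}
where $a=1/(C_F\alpha_sm)$ is the Bohr radius and $C_F=4/3$. Both heavy
mesons have the wave function $\psi=e^{-r/a}/\sqrt{\pi a^3}$, and $1/a$
takes the place of $\Lambda$. The constituents are frozen during the time
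of order $a$ in which the pair escapes. Put the weak vertex at the origin
and $\vec p$ along the $z$ axis. The spectator is at
$\vec r=(\vec r_\perp,z)$, with polar angle $\theta$. A recoil velocity
$v'\ll1$ along $-z$ multiplies the final wave function by $e^{-imv'z}$.
The position of the spectator is thus weighted with
\begin{equation}
W=|\psi|^2e^{2i\kappa z/a},\qquad\int d^3r\,W=\frac1{(1+\kappa^2)^2},
\label{eq:W}
\end{equation}
where $\kappa=mv'a/2$.

At lowest order the background is the Coulomb field of the constituents.
The $b$ and $c$ quarks produce no transverse field on the $z$ axis. For
the spectator, with color generators $S^a$, Eq.~(\ref{eq:A}) at the time
$t=sE$ gives a transverse field of magnitude
\begin{equation}
\cA_\perp(t)=\frac{\alpha_sT^aS^a}{r_\perp}
\bigg[1-\frac{t-z}{\sqrt{(t-z)^2+r_\perp^2}}\bigg].
\end{equation}
Since $p\cdot\cA=0$, we have $\cA^\nu\cA_\nu=-\cA_\perp^2$. The integral
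over $t$ is elementary and yields
\begin{equation}
Z=-\frac{i\alpha_s^2}{2E}\,C\,
\frac{2(r+z)-(\pi-\theta)r_\perp}{r_\perp^2},\label{eq:Zc}
\end{equation}
with $C=\frac12\{T^a,T^b\}S^aS^b$. Between color-singlet mesons, $C$
equals $C_F/(2N_c)=2/9$ for $Z_1$ and $C_F(N_c^2-4)/(4N_c)=5/9$ for $Z_8$.

The last factor in Eq.~(\ref{eq:Zc}) tends to $4z/r_\perp^2$ near the
positive $z$ axis and is integrable elsewhere. With a cutoff
$r_\perp>1/\mu$, its transverse integral is $4\pi z\ln(\mu^2a^2)$ to
logarithmic accuracy. On the axis,
$\int_0^\infty dz\,zW=1/[4\pi a(1-i\kappa)^2]$. Dividing by the overlap in
Eq.~(\ref{eq:W}) and setting $\mu^2=\mu_h^2=E/a$, we obtain
\begin{equation}
h_1=\frac65\,h_8\simeq-\frac{2i}{3}\,\alpha_s^2\,(1+i\kappa)^2\,
\frac{\ln(Ea)}{Ea}.\label{eq:h}
\end{equation}
Both matrix elements are nonzero and of first order in $1/E$. The terms
without a logarithm depend on the definition of the cutoff and combine
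with the neglected radiative corrections.

The value of $h_1$, including the choice of $\mu$, can be verified without
the operator expansion. For $r_\perp\ll z$ the pair crosses the spectator
instantaneously. A colorless pair of transverse size $\vec\rho$ then
scatters by two-gluon exchange, with the cross section
$(4C_F\alpha_s^2/N_c)\int d^2k\,(1-e^{i\vec k\cdot\vec\rho})/k^4$
per target quark~\cite{dipole}. The amplitude changes by minus one half of
this cross section times the density of targets along the path. The pair
is created at $\vec\rho=0$ and ends with negligible transverse momentum.
In the second term it therefore has the relative momentum $k$ over the
distance $z$, and acquires the phase of free propagation. The change of
the overlap is
\begin{equation}
-\frac{2C_F\alpha_s^2}{N_c}\int_0^\infty\!dz\,W\!
\int_{k\gtrsim1/a}\!\frac{d^2k}{k^4}
\Big[1-e^{-ik^2z/(2u\bar uE)}\Big].
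\end{equation}
The $k$ integral is ultraviolet finite, and its leading logarithm is
$i\pi z\ln(Ea)/(2u\bar uE)$. After integration with $\phi(u)$ and division
by the overlap, the result is $I_+h_1$, with $h_1$ as in Eq.~(\ref{eq:h}).

Physical mesons are far from the limit~(\ref{eq:limit}). As an indication
of scale only, $\alpha_s=0.5$, $1/a=0.5$~GeV and $E=2.3$~GeV give
$2\alpha_s^2/(3Ea)\approx0.04$.

\begin{table}[t]
\caption{Weights of $I_+f_3$ and $I_+h_8$ in Eq.~(\ref{eq:rule}). The
Wilson coefficients at $\mu_h\simeq1.4$~GeV are those of Ref.~\cite{Yang},
inferred by dividing the shifts in its Table~I by 0.12.}\label{tab:w}
\begin{tabular}{cccccc}
\hline\hline
 & $a_1$ & $a_2$ & $a_4$ & $a_3+a_5$ & $a_3-a_5$\\ \hline
$f_3$ & $-0.38$ & $1.25$ & $0.031$ & $0.025$ & $-0.160$\\
$h_8$ & $-0.38$ & $1.25$ & $0.031$ & $-0.160$ & $0.025$\\
\hline\hline
\end{tabular}
\end{table}

An effect of this size would matter for charmless decays. Apart from the
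common rescaling by $h_1$, the singlet penguin coefficients change by
\begin{equation}
\delta(a_3\pm a_5)=I_+\big[(c_4\mp c_6)f_3+(c_4\pm c_6)h_8\big].
\end{equation}
The upper signs apply to $\omega$ and $\phi$ emission, and the lower signs
to $\eta^{(\prime)}$ emission. The weights are listed in
Table~\ref{tab:w}. Their pattern follows from charge conjugation. Because
$c_4$ and $c_6$ are similar, the penguin operators create the octet pair
mainly through the vector current. One gluon can turn this pair into an
$\eta^{(\prime)}$, but two are needed for an $\omega$ or $\phi$. Already
$|h_8|\approx0.02$ shifts $a_3+a_5$ by as much as $f_3=0.12$ does. The
one-gluon term therefore does not determine the size or the sign of the
soft correction to $\omega K$ and $\phi K$, unless $|h_8|\ll0.02$. The
combination $a_3-a_5$, which enters $\eta'K$, is insensitive to $h_8$, and
the color-suppressed coefficient $a_2$ depends on the sum $f_3+h_8$.

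For charmed $M_1$, two properties of the new terms follow from the
heavy-quark limit alone. First, $h_1$ and $h_8$ are the same for $D$ and
$D^*$. The operator $Z$ does not act on the heavy-quark spins. It is
invariant under rotations about the decay axis and under reflections in a
plane containing that axis. Its matrix element between the spin-$\frac12$
light clouds is thus proportional to that of the unit operator, and all
spin factors cancel in Eq.~(\ref{eq:av}). Second, at vanishing recoil
velocity the weak current leaves the light cloud undisturbed. Then
\begin{equation}
h_1=-\frac{3i}{N_cE}\int_0^\infty dt\,
\langle{\rm tr}\,\cA_\perp^2(t)\rangle_B,
\end{equation}
where the brackets denote the expectation value in the $B$ meson. The
operator is Hermitian, and time ordering is immaterial on a light
ray~\cite{Jaffe}. Hence $h_1$ is purely imaginary in this limit. A real
part requires recoil, as Eq.~(\ref{eq:h}) illustrates.

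We finally compare with the existing estimates for $\bar B\to DK$.
Reference~\cite{Bordone} finds a one-gluon correction below one percent,
helped by the small octet Wilson coefficient. Reference~\cite{PR} finds a
sizable one with a large uncertainty. Neither contains $h_1$, whose weight
is $c_1+c_2/N_c\approx1$. These calculations therefore do not bound the
full first-order power correction. The omitted term is common to $D$ and
$D^*$, and common to $\pi$ and $K$ up to the factor $I_+$. It largely
cancels in the ratios of branching fractions, which agree with the data.
We do not claim that it explains the deficit in the absolute rates. That
would require ${\rm Re}\,h_1$ of about $-0.15$, whereas the leading
logarithm in Eq.~(\ref{eq:h}) has a positive real part.

To conclude, at leading order in $\alpha_s(\mu_h)$ the first-order soft
correction to light-meson emission is given by the three
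operators~(\ref{eq:XYZ}), for any number of gluons and any twist-2 LCDA.
The two-gluon operator $Z$ is absent from the earlier calculations. It
breaks factorization of the color-singlet amplitude at order $\Lambda/E$,
and it has the largest weight in the singlet penguin amplitude for vector
mesons. We have calculated its matrix elements only for Coulombic bound
states, and so we give no new predictions for branching ratios.
Annihilation, penguin contractions and the emission of charmonium lie
outside Eq.~(\ref{eq:rule}). A quantitative treatment of the emission
amplitudes at this power requires $h_1$ and $h_8$ for physical mesons, in
addition to $f_3$ and $g_3$.

\end{document}
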